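# SHARP BOUNDS ON THE ISOTOPE EFFECT IN d-WAVE SUPERCONDUCTORS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove two-sided bounds on the isotope exponent $\alpha$ in the Fermi-surface Eliashberg theory of a $d_{x^2-y^2}$-superconductor with spin fluctuations and harmonic phonons. They hold at *any* coupling strength and *any* $T_c$, for anisotropic interactions that are neutral or attractive in the $d$-wave channel. The mass enhancement limits $|\alpha|$, and a positive $\alpha$ requires an explicit minimum $d$-wave phonon coupling. The constants become optimal when $T_c$ is small compared with the boson energies.

---

Away from optimal doping, the isotope exponent $\alpha=-d\ln T_c/d\ln M$ of the cuprates is positive and can exceed $1/2$.$^{1}$ Schüttler and Pao$^{2}$ asked whether harmonic phonons can produce such values when the pairing comes from antiferromagnetic spin fluctuations. Their numerical solutions gave $|\alpha|<0.1$ at admissible couplings, and they left open the case of phonons that attract in the $d$-wave channel. Later work treated particular momentum-dependent modes$^{3}$ and square-well models with two bosons.$^{4}$ Large exponents have been obtained from elastic pair breaking, a pseudogap, or phonon feedback on the spin fluctuations.$^{5}$ The rigorous results on how $T_c$ depends on the boson spectrum$^{6,7}$ concern isotropic pairing, where the self-energy and pairing couplings are equal. For $d$-wave pairing they differ, so bosons also break pairs,$^{8}$ and we know of no proven bound on $\alpha$.

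Here we prove such bounds for a whole class of models, including attractive phonons, and show that they are asymptotically attained. The exponent is a ratio whose denominator is the temperature slope of the pairing eigenvalue. Pair breaking makes this slope a difference of positive terms. Our main step is an exact virial identity on the Matsubara frequencies, which bounds that difference from below at every coupling.

Consider the wide-band form of the equations of Ref. 2, in which momenta lie on the Fermi surface. The phonon ($a=p$) and spin ($a=s$) interactions are

$$D^a(k,k';\nu)=\int\rho^a(k,k';d\Omega)\,\frac{\Omega^2}{\Omega^2+\nu^2}.\tag{1}$$

The $\rho^a$ are finite, nonnegative, temperature-independent measures on $\Omega>0$. They are symmetric in $k,k'$ and have the square-lattice symmetry. Isotope substitution scales the phonon energies as $M^{-1/2}$ at fixed weight and leaves $D^s$ unchanged.

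Divide the Fermi surface in the wedge $0<k_y<k_x<\pi$ into finitely many patches. No constant below depends on their number. Single and double sums with density-of-states weights are written $\langle\cdot\rangle$ and $\langle\!\langle\cdot\rangle\!\rangle$, and matrices act with the same weights. For a symmetric matrix, $X[u,v]=\langle u\,Xv\rangle$ and $X[u]=X[u,u]$. With $d_\gamma=\pm1$ the $d$-wave character of the point-group element $\gamma$, define

$$\lambda^a(k;\nu)=\Big\langle\sum_\gamma D^a(k,\gamma k';\nu)\Big\rangle_{k'},\qquad K^{p,s}(k,k';\nu)=\pm\sum_\gamma d_\gamma D^{p,s}(k,\gamma k';\nu).$$

Put $\lambda=\lambda^p+\lambda^s$ and $K=K^p+K^s$, and let a subscript $j$ denote the value at $\nu=2\pi Tj$. The linearized equations for $f_n\propto\Delta_n/|\omega_n|$ are

$$w_nf_n=\sum_{j\in\mathbb Z}K_jf_{n+j}\equiv\Phi_n,\qquad w_n=w_{-n-1}=2n+1+\sum_{|j|\le n}\lambda_j\quad(n\ge0).\tag{2}$$

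At $T_c$ the lowest eigenvalue $e(T)$ of $w-K$ vanishes.

We assume that neither boson is repulsive in the $d$-wave channel, in the following sense. Each entry of $K^p$ is a nonnegative superposition of the Lorentzians in Eq. (1), and the phonon energies do not exceed $\Omega_D$. Each entry of $K^s$ is a nonnegative superposition of Lorentzians and exponentials $e^{-t|\nu|}$, summable over $j$. Finally, $K$ connects all patches.

These conditions hold for local coupling, where $K^p=0$. They hold for the buckling form factor $\cos^2(q_x/2)+\cos^2(q_y/2)$, where $K^p\propto(\cos k_x-\cos k_y)(\cos k_x'-\cos k_y')$. They also hold, on *any* Fermi surface, for the Millis-Monien-Pines susceptibility$^{9}$ made periodic and given a cutoff $\Lambda$:

$$D^s\propto\int_0^\infty dt\,(1-e^{-\Lambda t})\,e^{-t(1+|\nu|/\omega_s)}\sum_{G}e^{-t\xi^2|k-k'-Q+G|^2},\qquad Q=(\pi,\pi).$$

Each reciprocal lattice vector $G$ contributes a term $(c+|\nu|/\omega_s)^{-1}-(c+\Lambda+|\nu|/\omega_s)^{-1}$ with $c>0$, which has positive spectral weight. The $d$-wave projection of the sum over $G$ is $\det[\phi(k_i,\pi-k'_l)]_{i,l=x,y}$, where $\phi$ is proportional to the Neumann heat kernel on $[0,\pi]$. Such a determinant is positive when both pairs of arguments have the same order.$^{10}$ Here the orders are opposite, so $K^s>0$. The determinant vanishes exponentially as $t\to0$, which gives summability.

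To state the result, let $\bar\lambda^a=\max_k\lambda^a_0(k)$, and let $\lambda^d$ be the largest eigenvalue of $K^p_0$. Define

$$Z=1+\lambda_0,\qquad \theta(k)=\int\lambda(k;d\Omega)\left(\frac{\Omega/2T_c}{\sinh(\Omega/2T_c)}\right)^2,\qquad \bar Z=\max_k\frac{Z^2}{Z-\theta},$$

where $\lambda(k;d\Omega)$ is the spectral measure of $\lambda(k;\nu)$. Thus $\theta$ is the thermal part of the coupling, $Z-\theta\ge1$, and $\bar Z$ tends to the largest mass enhancement as $T_c\to0$.

*There is at most one $T_c$. It is differentiable in $M$, and*

$$-\frac{C\bar Z}{2}\,\frac{\bar\lambda^p}{1+\bar\lambda^p}\;\le\;\alpha\;\le\;\frac12+\frac{C\bar Z}{2}\,\frac{\bar\lambda^s}{1+\bar\lambda^s},\tag{3}$$

$$\alpha\;\le\;C\bar Z\,\lambda^d\,\ln\!\left(1+\frac{2\Omega_D}{T_c}\right).\tag{4}$$

*One may always take $C=3.6$. If all boson energies are at least $2\pi T_c/\eta$, one may take $C=1+O(\eta^{2/3})$ as $\eta\to0$, uniformly in the couplings. With $C=1$, each of the three bounds is asymptotically attained.*

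In particular, $\alpha$ cannot diverge as $T_c\to0$ at bounded coupling. For local coupling $\alpha$ is strictly negative, so it never has the observed sign. The proof has six steps.

(i) *The exponent as a ratio.* The operator $w-K$ has compact resolvent and nonpositive off-diagonal entries. By the Perron-Frobenius theorem, $e(T)$ is simple and its eigenvector $f$ is positive. At $T_c$, this $f$ is the limit of the iteration $f\to(f+w^{-1}Kf)/2$.

Consider nonnegative sequences with $f_{-n-1}=f_n$ that are nonincreasing for $n\ge0$. Convolution with the even, nonincreasing $K_j$ preserves this class, and so does division by $w_n$. Hence $f_n(k)$ and $\Phi_n(k)$ belong to it, as in the isotropic case.$^{6,7}$ Consequently

$$\Gamma_j(k,k')=\sum_{n\in\mathbb Z}f_n(k)f_{n+j}(k')$$

is symmetric in $k,k'$, even in $j$, and nonincreasing in $|j|$.

For a function $g(\nu)$, write $\kappa_j[g]=-\nu g'(\nu)$ at $\nu=2\pi Tj$. First-order perturbation theory gives $Te'(T)\|f\|^2=A=A^p+A^s$, where

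$$A^a=2\sum_{j\ge1}\langle\!\langle\kappa_j[K^a]\,\Gamma_j\rangle\!\rangle-2\sum_{n\ge1}\langle E^a_nf_n^2\rangle,\qquad E^a_n=2\sum_{j=1}^n\kappa_j[\lambda^a].\tag{5}$$

Termwise differentiation is allowed because $-\nu g'(\nu)\le2g(\nu/2)$ for both Lorentzians and exponentials. The phonon terms depend on $T$ and $M$ only through $TM^{1/2}$. Hence, provided $A>0$,

$$\alpha=\frac{A^p}{2A}=\frac12-\frac{A^s}{2A}.\tag{6}$$

Steps (ii) to (v) prove

$$A\ge\sigma\,\langle(Z-\theta)f_0^2\rangle\ge\frac{\sigma}{\bar Z}\langle\Phi_0^2\rangle,\tag{7}$$

with $\sigma=71/192$ in general and $\sigma=1-O(\eta^{2/3})$ for small $\eta$. The second inequality is immediate from $\Phi_0=Zf_0$. Equation (7) gives $e'>0$ at every zero of $e$, so $T_c$ is unique and differentiable.

(ii) *Derivatives and finite differences.* Define the linear functionals

$$r_j[g]=2\kappa_j-j(g_{j-1}-g_{j+1}),\qquad R_n[g]=-\sum_{j>n}r_j,\qquad\theta[g]=R_0[g].$$

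Put $g^*_0=g_0-\theta[g]$, $g_j^*=g_j$ for $j\ne0$, and $\delta_n=g^*_n-g^*_{n+1}$. For $n\ge1$,

$$2\sum_{j=1}^n\kappa_j=P_n+R_n,\qquad P_n=\sum_{j=1}^nj\,(g^*_{j-1}-g^*_{j+1}).\tag{8}$$

We claim that Lorentzians and exponentials satisfy

$$\theta\ge0,\qquad\delta_n\ge0,\qquad R_n\ge0,\tag{9}$$

and that Lorentzians also satisfy

$$\frac{\delta_n}{2n+1}\ \text{ is nonincreasing for } n\ge0,\qquad R_n\le\tfrac43\,\delta_n\ \text{ for } n\ge1.\tag{10}$$

For the Lorentzian $g_j=x^2/(x^2+j^2)$, with $x=\Omega/2\pi T$, we have $\sum_{j\in\mathbb Z}g_j=\pi x\coth\pi x$. Therefore

$$\theta=(1-x\partial_x)\,\pi x\coth\pi x=\left(\frac{\pi x}{\sinh\pi x}\right)^2\le\frac{1}{(1+x^2)(1+x^2/4)},$$

by the product formula for $\sinh$. This identifies $\theta[\lambda]$ with the $\theta(k)$ above. The last inequality is exactly $\delta_0\ge\delta_1/3$. For $n\ge1$, the ratio $\delta_n/(2n+1)=x^2/[(x^2+n^2)(x^2+(n+1)^2)]$ is positive and decreasing.

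Next put $S_j=(x^2+j^2)^2\,(x^2+(j-1)^2)\,(x^2+(j+1)^2)$ and $J_n=\frac43(g_n-g_{n+1})-R_n$. Direct calculation gives

$$R_j-R_{j-1}=\frac{4x^2j^2(2x^2+1-2j^2)}{S_j},\qquad J_j-J_{j-1}=\frac{4x^2\,[\,2x^2(x^2+1)-(10x^2+1)j^2\,]}{3S_j}.$$

Each increment changes sign at most once, from positive to negative. Both sequences start positive and tend to zero, so both are nonnegative. This proves Eqs. (9) and (10) for Lorentzians.

For $g_j=e^{-tj}$ one finds $r_j=-2je^{-tj}(\sinh t-t)\le0$, so $R_n\ge0$ for all $n\ge0$. With $y=1-e^{-t}$ one has $g_0^*=2e^{-t}(t-y)/y^2$. This is at least $g_1$, because $t\ge y+y^2/2$.

In both cases $\sum_j|r_j|$ is uniformly bounded, so the inequalities pass to superpositions. Thus Eq. (9) holds for each entry of $K$, and Eqs. (9) and (10) hold for $\lambda$ and $\lambda^a$. Below, $\theta$, $\delta_n$, $P_n$ and $R_n$ without an argument refer to $\lambda$.

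(iii) *The virial identity.* Thermal bosons act as elastic scatterers,$^{8}$ and we first move their contribution to the left of Eq. (2). The matrix $\Theta=\theta[K]$ has nonnegative entries. By Eq. (1), its row sums are at most $\theta(k)$. Hence $-\theta\le\Theta\le\theta$ as quadratic forms, and $B=\theta-\Theta\ge0$. Equation (2) becomes

$$W_nf_n=\sum_jK_j^*f_{n+j}\equiv\Psi_n,\qquad W_n=w_n-\Theta=2n+1+\sum_{|j|\le n}\lambda_j^*+B.\tag{11}$$

The Neumann series shows that $W_n^{-1}$ has nonnegative entries. By Eq. (9), $\Psi_n(k)$ is nonnegative and nonincreasing for $n\ge0$. For $n\ge 0$ put

$$U_n=(2n+1)W_n^{-1},\qquad V_n=U_{n+1}-U_n.$$

Let $F_n=(n+\frac12)f_n$, which is square summable. Multiply Eq. (11) by $F_{n+1}-F_{n-1}$, a lattice version of a frequency dilation, and sum over $n\in\mathbb Z$ and $k$.

On the left we obtain $\sum_n\big((n+\frac32)W_n-(n+\frac12)W_{n+1}\big)[f_n,f_{n+1}]$. The term $n=-1$ equals $U_0[\Psi_0]$. For $n\ge0$, the terms $n$ and $-n-2$ each equal $\frac12V_n[\Psi_n,\Psi_{n+1}]$. On the right, the reflection $n\to-n-1$ shows that the part of $\sum_nF_n(k)f_{n+j}(k')$ symmetric in $k,k'$ is $-j\Gamma_j/2$. Therefore

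$$U_0[\Psi_0]+\sum_{n\ge0}V_n[\Psi_n,\Psi_{n+1}]=\sum_{j\ge1}j\,\langle\!\langle(K^*_{j-1}-K^*_{j+1})\Gamma_j\rangle\!\rangle .$$

Insert this in Eq. (5), use Eq. (8), and sum by parts. The result is exact:

$$A=U_0[\Psi_0]+\sum_{n\ge0}V_n[\Psi_n,\Psi_{n+1}]+\sum_{n\ge1}\langle\!\langle R_n[K](\Gamma_n-\Gamma_{n+1})\rangle\!\rangle-2\sum_{n\ge1}\langle(P_n+R_n)f_n^2\rangle.\tag{12}$$

The pairing kernel now appears explicitly only in the third term, which is nonnegative.

(iv) *Absorbing the pair breaking.* We show that, as quadratic forms,

$$V_n\ge0\quad(n\ge0),\qquad V_n+V_{n-1}\ge4\,W_n^{-1}P_nW_n^{-1}\quad(n\ge1).\tag{13}$$

Let $Y_n=\sum_{i=0}^{n-1}(2i+1)\delta_i$, so that $P_n=Y_n+n\delta_n$. Fix $n$, and put $m=2n+1$ and $X=U_n^{-1}$. Equation (11) gives $U_{n+1}^{-1}=X-a$ and, for $n\ge1$, $U_{n-1}^{-1}=X+b$, where

$$a=\frac{2(Y_{n+1}+B)}{m(m+2)},\qquad b=\frac{2(Y_n+B)}{m(m-2)}.$$

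Since $a\ge0$, we have $V_n\ge0$.

Given a vector $\psi$, let $u=U_n\psi$ and $u-v=U_{n-1}\psi$. Use the formula $H^{-1}[\psi]=\max_z\,(2\langle z\psi\rangle-H[z])$, valid for $H>0$. For $H=X+b$ the maximizer is $u-v$. For $H=X-a$ take the trial vector $u+v$. This gives

$$U_{n-1}[\psi]=X[u]-X[v]-b[u-v],\qquad U_{n+1}[\psi]\ge X[u]-X[v]+a[u+v].$$

Subtract, and drop the nonnegative $B$ terms, leaving diagonal matrices $a_0$ and $b_0$. Minimizing over $v$ patch by patch produces their parallel sum:$^{11}$

$$(V_n+V_{n-1})[\psi]\ge4\Big\langle\frac{a_0b_0}{a_0+b_0}\,u^2\Big\rangle,\qquad m^2\frac{a_0b_0}{a_0+b_0}=\frac{Y_n(Y_n+m\delta_n)}{Y_n+(n-\frac12)\delta_n}.$$

The last expression is at least $Y_n+n\delta_n$ precisely when $Y_n\ge n(2n-1)\delta_n/3$. That follows from Eq. (10), because $\sum_{i<n}(2i+1)^2=n(2n-1)m/3$. Since $u=mW_n^{-1}\psi$, Eq. (13) is proved.

(v) *The slope.* Apply Eq. (13) with $\psi=\Psi_n$ to the $P_n$ terms of Eq. (12), and Eq. (10) to the $R_n$ terms. Dropping the third term and completing squares gives

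$$A\ge\tfrac12(U_0+U_1)[\Psi_0]-\tfrac12\sum_{n\ge0}V_n[\Psi_n-\Psi_{n+1}]-\tfrac83\sum_{n\ge1}\langle\delta_nf_n^2\rangle.\tag{14}$$

Since $W_n$ increases with $n$, we have $V_n\le2W_{n+1}^{-1}\le2W_1^{-1}$. The vectors $\Psi_n-\Psi_{n+1}$ are nonnegative and sum to $\Psi_0$, and $W_1^{-1}$ has nonnegative entries. The second term therefore subtracts at most $W_1^{-1}[\Psi_0]$.

Put $h=W_1^{-1}\Psi_0$. Then $f_n\le h$ for $n\ge1$. Also $\sum_{n\ge1}\delta_n=\lambda_1\le(W_1-W_0)/2$. So the last term subtracts at most $\frac43(W_1-W_0)[h]$. Using $W_1^{-1}[\Psi_0]=W_1[h]=W_0[h,f_0]$, we find

$$A\ge\tfrac12W_0[f_0]-\tfrac56W_0[h,f_0]+\tfrac43W_0[h]\ge\tfrac{71}{192}\,W_0[f_0].$$

As $W_0\ge Z-\theta$, this is Eq. (7).

For small $\eta$, Eq. (1) gives $\theta\le\eta^2Z$, $\lambda_j\ge(1-j^2\eta^2)\lambda_0$, and $\delta_n\le\eta\lambda_n$ for $n\ge1$. Choose an integer $L\approx\eta^{-2/3}$. Then $U_n\le(1+O(L^2\eta^2))U_0$ for $n\le L$. It follows that $V_n\le O(L^2\eta^2)U_0$ for $n<L$, and $V_n\le2W_L^{-1}\le O(1/L)U_0$ for $n\ge L$. The second term of Eq. (14) is thus $O(\eta^{2/3})U_0[\Psi_0]$.

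For the last term, use $f_n\le Zf_0/w_n$ and

$$\sum_{n\ge1}\frac{\lambda_n}{w_n^2}\le\frac12\sum_{n\ge1}\Big(\frac1{w_{n-1}}-\frac1{w_n}\Big)=\frac1{2Z}.$$

That term is at most $\frac43\eta\langle Zf_0^2\rangle=O(\eta)U_0[\Psi_0]$. Since $U_1\ge U_0$, we obtain $\sigma=1-O(\eta^{2/3})$.

(vi) *The numerators.* The first sum in Eq. (5) is nonnegative, and $f_n\le\Phi_0/w_n$. Equations (6) and (7) therefore give

$$-\frac{\bar Z}{2\sigma}\max_kN^p\le\alpha\le\frac12+\frac{\bar Z}{2\sigma}\max_kN^s,\qquad N^a(k)=\sum_{n\ge1}\frac{2E^a_n}{w_n^2}.\tag{15}$$

To bound $N^a$, omit the other boson from $w_n$, which only increases the sum. Then apply Eq. (13) to this scalar sequence, with $\Theta=0$. The $P_n$ terms telescope to at most $U_\infty-U_0=\lambda^a_0/(1+\lambda^a_0)$.

Because $w_n\ge(2n+1)(1+\lambda_n^a)$, the $R_n$ terms add at most $\frac83\lambda_1^a/w_1^2\le\frac8{27}\lambda_0^a/(1+\lambda_0^a)$. For small $\eta$, the bound $\delta_n\le\eta\lambda_n^a$ replaces $\frac8{27}$ by $O(\eta)$. Since $\frac{35}{27}\cdot\frac{192}{71}<3.6$, Eq. (3) follows. If $K^p=0$ and $\bar\lambda^p>0$, Eq. (5) gives $A^p<0$ and hence $\alpha<0$.

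For Eq. (4), we group terms by frequency transfer, following Bergmann and Rainer.$^{6}$ Write $f'=f(k')$. The row sums of $\kappa_j[K^p]$ are at most $\kappa_j[\lambda^p]$, so

$$A^p\le2\sum_{j\ge1}\Big\langle\!\!\Big\langle\kappa_j[K^p]\Big(\Gamma_j-\sum_{n\ge j}(f_n^2+f_n'^2)\Big)\Big\rangle\!\!\Big\rangle .$$

Use $f_n^2+f_n'^2\ge2f_nf_n'$ and the monotonicity of $f$. With $i$ running from $0$ to $j-1$, the inner bracket is at most

$$\sum_if_if'_{j-1-i}+\sum_{n\ge j}\big[f_n(f'_{n-j}-f'_n)+f_n'(f_{n-j}-f_n)\big]\le\sum_i\big(f_if'_{j-1-i}+f_jf_i'+f_j'f_i\big).$$

Let $z_j=\min_kw_j/(2j+1)\ge1$ and $H_j=\sum_{i<j}(2i+1)^{-1}$. For $i\le j$ we have $f_i\le\Phi_0/[(2i+1)z_j]$. The bracket is therefore at most $2H_j\Phi_0\Phi_0'/(jz_j^2)$. Integrating over the phonon spectrum and using Eq. (7) gives

$$\alpha\le\frac{\bar Z\lambda^d}{\sigma}\,\sup_{x\le\Omega_D/2\pi T_c}\;\sum_{j\ge1}\mu_j\frac{H_j}{z_j^2},\qquad\mu_j=\frac{4x^2j}{(x^2+j^2)^2}.\tag{16}$$

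Mathieu's inequality$^{12}$ gives $\sum_j\mu_j\le2$. Also $\sum_jj\mu_j=x\partial_x(\pi x\coth\pi x)\le\pi x$, and $H_j\le1+\frac12\ln j\le\frac12\ln(1+e^2j)$. By Jensen's inequality,

$$\sum_j\mu_jH_j\le\ln(1+e^2\pi x/2)\le\ln(1+2\Omega_D/T_c).$$

This proves Eq. (4).

To see that the bounds are attained, take a single patch and fix $T$. Include a phonon of coupling $\bar\lambda^p$ and energy $\Omega_p$, and a spin mode of coupling $\bar\lambda^s$ and energy $\Omega_s$, neither contributing to $K$. Add a third mode of energy $\Omega_\infty$, with coupling $\epsilon$ in both $\lambda$ and $K$. Choose $\epsilon$ so that $T=T_c$.

As $\Omega_\infty\to\infty$, we have $\epsilon\to0$. Indeed, the trial vector $1/|2n+1|$, truncated at a large enough $n$, makes $w-K$ negative for any fixed $\epsilon>0$ in this limit. Neighboring values of $K_j^*$ differ by at most a factor $e^{2\pi T/\Omega_\infty}$, so with $\Psi_0=1$ every $\Psi_n$ tends to $1$.

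The first two terms of Eq. (12) then telescope to $U_\infty=1$. The third term is $O(\epsilon)$ by Eq. (10), and the third mode's share of the last term is $O(\epsilon)$ by step (vi). Hence $A\to1-N^p-N^s$, where $N^p$ and $N^s$ refer to the first two modes. Therefore

$$\alpha\to-\frac{N^p}{2(1-N^p-N^s)}\qquad\text{or}\qquad\alpha\to\frac12+\frac{N^s}{2(1-N^p-N^s)},$$

according as the third mode is a spin fluctuation or a phonon.

Now let $T\to0$. The $N^a$ are Riemann sums, and

$$N^a\to\int_0^\infty\frac{-\partial_\omega\zeta^a\,d\omega}{(1+\zeta^p+\zeta^s)^2},\qquad\zeta^a=\bar\lambda^a\,\frac{\Omega_a}{\omega}\arctan\frac{\omega}{\Omega_a}.$$

Thus $1-N^p-N^s\to1/Z$. When the two energies are widely separated, the higher mode has $N^a\to\bar\lambda^a/(1+\bar\lambda^a)$. Taking $\Omega_s\ll\Omega_p$ in the first case, and $\Omega_p\ll\Omega_s$ in the second, gives the two ends of Eq. (3) with $C=1$. Square-well $T_c$ formulas$^{4}$ lead to the same limiting values.

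For Eq. (4), let the third mode be a spin fluctuation, and give the phonon the same coupling $\lambda^d$ in $\lambda$ and $K$. As $\Omega_\infty\to\infty$ and $\lambda^d\to0$, again $f_n\to1/w_n$ and $A\to1-N^s$. Since $w_n=2n+1+O(1)$, we have $\Gamma_j\sim(\ln j)/j$. Equation (5) then gives $A^p/\lambda^d\sim2\ln(\Omega_p/T)$ as $\Omega_p\to\infty$. Finally $T/\Omega_s\to0$ gives $\alpha\sim Z\lambda^d\ln(\Omega_p/T)$, as claimed.

These results show where the value $0.1$ of Ref. 2 comes from and how far it extends. Take local coupling with $\bar\lambda^p=1/2$ and, for illustration, isotropic self-energies with $\bar\lambda^s=2$. For $T_c\ll\Omega_p\ll\Omega_s$, Eq. (15) gives $|\alpha|\le\bar\lambda^p/[2(1+\bar\lambda^s)]=1/12$ in the limit. With the two energies in the opposite order, the same couplings allow $\alpha\to-7/12$. The smallness of $\alpha$ thus depends on the ordering of the energy scales, whereas its sign does not. For attractive phonons, Eq. (16) converts a measured positive $\alpha$ and the normal-state self-energy into a lower bound on $\lambda^d$.

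The theory treated here omits finite-bandwidth effects, impurities, and feedback of the phonons on $D^s$. It also omits the anharmonic tunneling modes of Ref. 2. We do not claim that $3.6$ is the best uniform constant.

Repulsive phonons, such as the breathing mode, are covered only in part. Steps (i) to (v) use the signs of the total kernel alone. If its entries remain nonnegative and satisfy Eq. (9), both upper bounds survive, with $\lambda^d$ computed from the positive part of the phonon spectral measure. Some such restriction appears to be necessary, since square-well models with a repulsive boson give $|\alpha|\sim\ln^2T_c$.$^{4}$

In summary, an exact virial identity bounds the slope of the $d$-wave pairing eigenvalue from below at all couplings. It yields two-sided, asymptotically optimal limits on the isotope exponent for non-repulsive harmonic phonons. A measured exponent outside these limits rules out every model in this class that has the given couplings.
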